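\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\avg}{\operatorname{avg}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{The Gain of Entrainment in the Exclusion Process}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can particles be moved along a line faster by varying the hopping rates periodically, with the time average of every rate held fixed? For the ribosome flow model, a mean-field approximation, the answer was recently shown to be no. We settle the question for the stochastic process itself, the totally asymmetric simple exclusion process with $n$ sites and particles of length $\ell$. A gain is impossible if $n=1$ or $(n,\ell)=(2,1)$, and possible in every other case. If $n,\ell\geq 2$, every constant profile of rates is beaten by a ``green wave''. At the ribosome length $\ell=10$, the wave more than doubles the current of a long uniform lattice. The largest factor by which any periodic profile can raise the current is $(1+o(1))\,\ell/\log\ell$. Our upper bounds adapt a flattening argument from the theory of incentives in sequential processes.
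\end{abstract}

\textit{MSC} Classification: 60K35, 90B22, 92C40

\section{Introduction}

Many flows consist of units that pass a series of stages in single file. Ribosomes read a strand of mRNA in this way, vehicles cross a row of intersections, and jobs move down a production line. The standard stochastic description is the totally asymmetric simple exclusion process (TASEP), which \citet{MGP68} introduced as a model of protein synthesis. In these applications the rates often vary periodically, following the cell cycle, a signal plan, or a shift schedule. The process then \textit{entrains}: its law becomes periodic as well \citep{MGK18}. A system has a \textit{gain of entrainment} if periodic rates yield more output than constant rates with the same averages. \citet{KKGM24} ask which systems have such a gain and how large it can be. They show that it vanishes to first order in the amplitude for master equations, a class that includes the TASEP, which leaves its sign undetermined. \citet{MM26} recently proved that there is never a gain in the ribosome flow model, the mean-field approximation of the TASEP.

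This paper determines when the TASEP itself has a gain, and finds the asymptotic size of the largest one. We allow any number $n$ of sites, any site-dependent rates, and particles of any length $\ell$. The length matters in applications, since a ribosome covers about ten codons.

Our main tool comes from economics. \citet{GHMO23} study a chain of agents, each of whom gets to invest only if all earlier agents succeed. They weight each investment by the probability that its agent is reached. Jensen's inequality then shows that \textit{flattening} the investments to a constant delivers the same value at a lower cost. We carry this argument over to time-varying rates, weighting each instant by the flow of particles at that instant. With these weights a periodic profile can be compared with a flat one, although its periodic law is not known explicitly.

Theorem~\ref{TH:wave} shows that constant rates are never optimal when $n,\ell\geq2$. Whatever their values, they are strictly improved by a \textit{green wave}, which opens the bonds of the lattice one after another in the direction of travel. Theorem~\ref{TH:size} shows that the largest factor by which periodic rates can raise the current is asymptotically $\ell/\log \ell$. Flattening gives the upper bound, and green waves attain it.

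Particles of length one, the case that the ribosome flow model approximates, are more delicate. Theorem~\ref{TH:two} shows that there is no gain on lattices with one or two sites. Theorem~\ref{TH:three} exhibits a gain on every longer lattice. Thus, the conclusion of \citet{MM26} carries over to the underlying process exactly when $n\leq2$.

Section~\ref{SEC:model} describes the model. Section~\ref{SEC:structural} establishes bounds on the current, which Section~\ref{SEC:optimality} uses to treat extended particles. Section~\ref{SEC:point} deals with particles of length one, and Section~\ref{SEC:conclusions} concludes. Three auxiliary lemmas are proved in an appendix.

\paragraph{Related literature}

The closest work concerns the ribosome flow model. \citet{MST14} established that it entrains, and \citet{OKGM23} ruled out a gain in special cases before the general theorem of \citet{MM26}. \citet{Zhou26} shows that a gain can appear in deterministic variants with nonlinear hindrance. For the TASEP with time-varying rates, \citet{GPKM25} study the synchronization of sample paths. We know of no earlier result on the sign or the size of its gain, apart from the one-site case, where the mean-field equation is exact.

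The question has an older relative in queueing theory. \citet{Ross78} conjectured that fluctuations in a Poisson arrival rate increase delay. \citet{Rolski81} proved this for the single-server queue, while \citet{Heyman82} showed that the analogous claim can fail in loss systems. In our setting, the rates of all stages may vary together.

Finally, we draw on the probability and physics of exclusion processes. Traveling waves of rates are known to pump a current in symmetric exclusion \citep{MJD08}, and our green wave is a continuous-time version of the sequential updates compared by \citet{RSSS98}. The maximal current $(1+\sqrt\ell)^{-2}$ under constant rates is classical \citep{MGP68,LC03,SZL03}. The representation by last-passage times is standard, and we use the limit theorems of \citet{Rost81} and \citet{Johansson00}.

\section{Preliminaries}\label{SEC:model}

There are $n\geq1$ \textbf{sites} $1,\dots,n$ and $n+1$ \textbf{bonds} $0,\dots,n$, where bond $i$ leads from site $i$ to site $i+1$. Particles have \textbf{length} $\ell\geq1$, so a \textbf{configuration} is a set of occupied sites at mutual distance at least $\ell$. Bond $i$ has an independent Poisson clock with intensity $\lambda_i(t)$. When it rings, a particle at site $i$ advances one site, provided that sites $i+1,\dots,i+\ell$ are empty. A particle is always available to enter through bond $0$. Particles leave through bond $n$, and sites beyond $n$ count as empty. We write $d\equiv\min\{\ell,n\}$. Any $d$ consecutive sites hold at most one particle.

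A \textbf{profile} $\lambda=(\lambda_0,\dots,\lambda_n)$ consists of non-negative, bounded, piecewise continuous functions with a common period $T>0$ and positive time averages. We denote the average of a periodic function $f$ by $\bar f$ or $\avg f$. The \textbf{flattening} of $\lambda$ is the constant profile $\bar\lambda=(\bar\lambda_0,\dots,\bar\lambda_n)$.

\begin{example}[Green waves]\label{EX:wave}
Fix a constant profile $c=(c_0,\dots,c_n)$ and a period $T$. Divide time into consecutive slots $0,1,2,\dots$ of length $T/(d+1)$. The \textbf{green wave} $c^T$ is given by
\[
c^T_i(t)=\begin{cases}(d+1)c_i & \text{if $t$ lies in a slot congruent to $i$ modulo $d+1$,}\\ 0&\text{otherwise.}\end{cases}
\]
Each bond opens just as the preceding one closes. The flattening of $c^T$ is $c$. \hfill$\circ$
\end{example}

The \textbf{flow} $j_i(t)$ is $\lambda_i(t)$ times the probability that a move across bond $i$ is allowed at time $t$. Lemma~\ref{LE:periodic}, proved in the Appendix, collects routine facts \citep[compare][]{MGK18}.

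\begin{lemma}\label{LE:periodic}
For each profile $\lambda$, the process has a unique $T$-periodic law. It gives every configuration positive probability at all times. Under this law, all flows have the same average $J(\lambda)>0$, and $J(\lambda)\leq\bar\lambda_i$ for each $i$. From any initial configuration, the number of exits up to time $t$, divided by $t$, converges almost surely to $J(\lambda)$. For fixed $T$, the function $J$ is continuous in the $L^1[0,T]$ norm.
\end{lemma}

We call $J(\lambda)$ the \textbf{current}. Unless stated otherwise, flows and probabilities refer to the periodic law. If $x_i(t)$ is the probability that site $i$ is occupied, then
\begin{equation}\label{EQ:balance}
x_i'=j_{i-1}-j_i\quad\text{and}\quad j_i\leq\lambda_ix_i\qquad(1\leq i\leq n).
\end{equation}

\begin{definition}
A profile $\lambda$ has a \textbf{gain} if $J(\lambda)>J(\bar\lambda)$. The \textbf{largest gain factor} $\Gamma(\ell)$ is the supremum of $J(\lambda)/J(\bar\lambda)$ over all $n$ and all profiles of any period. \hfill$\circ$
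\end{definition}

\begin{remark}[Smooth rates]
Every profile is an $L^1$ limit of smooth, strictly positive profiles with the same averages. By Lemma~\ref{LE:periodic}, restricting attention to such profiles changes none of our conclusions on the existence or the size of a gain. \hfill$\circ$
\end{remark}

It will be convenient to follow individual particles. Start from the empty lattice and let $(i,k)$ denote the crossing of bond $i$ by the $k$th particle. This crossing is enabled once its predecessors have occurred. These are $(i-1,k)$, if $i\geq1$, and $(i+d,k-1)$, if $k\geq2$ and $i\leq n-d$. For $i>n-d$ no second condition is needed, as particle $k-1$ has already left.

A \textbf{path} is a sequence of crossings from $(0,1)$ to $(n,K)$, each a predecessor of the next. It makes $K-1$ backward steps $(i+d,k-1)\to(i,k)$ and $n+d(K-1)$ forward steps $(i-1,k)\to(i,k)$. Hence, it contains $n+1+(d+1)(K-1)$ crossings. For an array $\xi=(\xi_{i,k})$ of non-negative weights, let $G_K(\xi)$ be the largest total weight of a path.

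\begin{lemma}\label{LE:paths}
Let $c$ be a constant profile, and let the $\xi_{i,k}$ be independent and exponential with means $1/c_i$. Then,
\[
\frac1{J(c)}=\lim_{K\to\infty}\frac{\E\,G_K(\xi)}K\qquad\text{and}\qquad
\frac1{J(c^T)}=T+\lim_{K\to\infty}\frac{\E\,G_K\big(T\lfloor\xi/T\rfloor\big)}K .
\]
\end{lemma}

\begin{proof}
An enabled crossing stays enabled until it occurs. As the clocks are memoryless, we may construct either process by letting $(i,k)$ occur when the intensity of bond $i$, integrated from the moment of enabling, reaches $c_i\xi_{i,k}$. Under $c$, the crossing takes place $\xi_{i,k}$ after its last predecessor. Thus, $(n,K)$ occurs at time $G_K(\xi)$.

Under $c^T$, call slot $(d+1)r+i$ \textit{round} $r$ of bond $i$, and let $S(i,k)$ be the round in which $(i,k)$ occurs. Round $r$ of bond $i$ immediately follows both round $r$ of bond $i-1$ and round $r-1$ of bond $i+d$. Each round supplies integrated intensity $c_iT$. Therefore, almost surely,
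\[
S(i,k)=\max\{S(i-1,k),\,S(i+d,k-1)+1\}+\lfloor\xi_{i,k}/T\rfloor,
\]
where absent predecessors are omitted and the maximum is $0$ for $(0,1)$. It follows that $S(n,K)=K-1+G_K(\lfloor\xi/T\rfloor)$. Thus, $(n,K)$ occurs at time $TK+G_K(T\lfloor\xi/T\rfloor)+O(1)$.

By Lemma~\ref{LE:periodic}, in both cases the time of $(n,K)$, divided by $K$, converges almost surely to the reciprocal of the current. The expectations converge too, because $G_K/K$ is dominated by the uniformly integrable sequence $K^{-1}\sum_{i=0}^n\sum_{k=1}^K\xi_{i,k}$.
\end{proof}

\section{Structural results}\label{SEC:structural}

To bound a gain, we need an upper bound on the current of an arbitrary profile and a lower bound on the current of a constant one. Subsection~\ref{SUB:flatten} provides the former and Subsection~\ref{SUB:constant} the latter. The second subsection also evaluates long uniform lattices.

\subsection{Flattening along the flow}\label{SUB:flatten}

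Among $d$ consecutive sites, most must be nearly empty at any given time. Yet every particle passes through all of them. Each bond must therefore spend enough intensity to clear its site again and again. To quantify this, we cut time into pieces that carry equal flow, and show that the spending cannot be reduced by spreading it unevenly over the pieces.

\begin{proposition}[Flattening limits the current]\label{PR:flatten}
For each profile $\lambda$, each $a\in\{0,\dots,n-d\}$, and each $\sigma>1$,
\[
\sum_{i=a+1}^{a+d}\exp\left(-\frac{\sigma\bar\lambda_i}{J(\lambda)}\right)\leq\frac1{\sigma-1}.
\]
\end{proposition}

\begin{proof}
Let $t_k$ be the first time at which $\int_0^{t}j_a=k\sigma$. Then $t_0=0$ and $t_K/K\to\sigma/J(\lambda)$. Fix $i\in\{a+1,\dots,a+d\}$ and let $y\equiv\sum_{a<h<i}x_h$, which takes values in $[0,1]$. By \eqref{EQ:balance}, $y'=j_a-j_{i-1}$, so
\[
\int_{t_{k-1}}^{t_k}j_{i-1}=\sigma-y(t_k)+y(t_{k-1})\geq\sigma-1 .
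\]
Again by \eqref{EQ:balance}, $x_i'\geq j_{i-1}-\lambda_ix_i$. Hence,
\[
x_i(t_k)\geq\int_{t_{k-1}}^{t_k}j_{i-1}(s)\exp\left(-\int_s^{t_k}\lambda_i\right)ds\geq(\sigma-1)\exp\left(-\int_{t_{k-1}}^{t_k}\lambda_i\right).
\]
Averaging over $k=1,\dots,K$ and applying Jensen's inequality,
\[
\frac1K\sum_{k=1}^Kx_i(t_k)\geq(\sigma-1)\exp\left(-\frac1K\int_0^{t_K}\lambda_i\right).
\]
Sum over $i$. The left-hand side is then at most $1$, as sites $a+1,\dots,a+d$ hold at most one particle. The claim follows by letting $K\to\infty$.
\end{proof}

\subsection{Constant profiles}\label{SUB:constant}

Under constant rates, the time between exits is essentially governed by the slowest stretch of $d+1$ bonds. The proof is a standard exponential-moment estimate.

\begin{proposition}[The slowest stretch controls a constant profile]\label{PR:constant}
For a constant profile $c$, let $w_i\equiv1/c_i$, $w^*\equiv\max_iw_i$, and $W\equiv\max_{0\leq a\leq n-d}(w_a+\dots+w_{a+d})$. Then,
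\[
\frac1{J(c)}\leq\Big(\sqrt W+\sqrt{w^*\,(1+\log(d+1))}\Big)^2 .
\]
\end{proposition}

\begin{proof}
Suppose a path carries particle $k$ through bonds $a_k,\dots,b_k$, so that $a_1=0$, $b_K=n$, and $a_{k+1}=b_k-d$. By telescoping, its expected weight under the array $\xi$ of Lemma~\ref{LE:paths} is
\[
\sum_{k=1}^K\sum_{i=a_k}^{b_k}w_i=\sum_{i=0}^nw_i+\sum_{k=1}^{K-1}\sum_{i=b_k-d}^{b_k}w_i\leq KW+O(1).
\]
There are at most $\binom{n+(d+1)(K-1)}{K-1}\leq e^{KH+O(1)}$ paths, where $H\equiv1+\log(d+1)$. Fix $\delta\in(0,1)$ and let $\theta\equiv\delta/w^*$. Then $\E e^{\theta\xi_{i,k}}=1/(1-\theta w_i)\leq\exp(\theta w_i/(1-\delta))$. Bounding a maximum over paths by a sum,
\[
\E\,G_K(\xi)\leq\frac1\theta\log\E e^{\theta G_K(\xi)}\leq K\left(\frac{w^*H}\delta+\frac W{1-\delta}\right)+O(1).
\]
Apply Lemma~\ref{LE:paths} and minimize over $\delta$.
\end{proof}

When all rates are equal, we can be more precise by using two published results. Place independent, identically distributed weights on the points of $\{1,2,\dots\}^2$. Let $L(M,K)$ be the largest weight of a route from $(1,1)$ to $(M,K)$ with unit steps up and to the right. Suppose that $K\to\infty$ and $M/K\to\ell$. For exponential weights of mean one, \citet{Rost81} gives
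\begin{equation}\label{EQ:rost}
\E L(M,K)/K\to(1+\sqrt\ell)^2 .
\end{equation}
For geometric weights $Y$ with $\Prob(Y\geq m)=q^m$, $m=0,1,\dots$, \citet[Theorem 1.1]{Johansson00} gives
\begin{equation}\label{EQ:johansson}
\E L(M,K)/K\to\frac{(1+\sqrt{q\ell})^2}{1-q}-1 .
\end{equation}

\begin{proposition}[Long uniform lattices]\label{PR:uniform}
Let $c=(1,\dots,1)$. Then $J(c)\to(1+\sqrt\ell)^{-2}$ as $n\to\infty$. Moreover, for each $n\geq\ell$ and $T>0$,
\[
J(c^T)\geq\frac{1-e^{-T}}{T\,\big(1+\sqrt{\ell e^{-T}}\big)^2}.
\]
\end{proposition}

\begin{proof}
For $n\geq\ell$, map the crossing $(i,k)$ to the point $(i+1+\ell(k-1),k)$. Paths become exactly those routes from $(1,1)$ to $(n+1+\ell(K-1),K)$ that stay in the strip $0\leq i\leq n$. Dropping the restriction to the strip can only raise the largest weight. The variables $\lfloor\xi_{i,k}/T\rfloor$ are geometric with $q=e^{-T}$. Thus, Lemma~\ref{LE:paths} and \eqref{EQ:johansson} give the bound on $J(c^T)$, while Lemma~\ref{LE:paths} and \eqref{EQ:rost} give $1/J(c)\leq(1+\sqrt\ell)^2$.

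For the reverse inequality, fix $m\geq1$ and let $n\geq2\ell m$. The rectangles
\[
\{(r+1)\ell m+1,\dots,(r+2)\ell m\}\times\{rm+1,\dots,(r+1)m\},\qquad r=0,1,\dots,
\]
are disjoint and lie in the strip. Their optimal corner-to-corner routes can be joined within the strip to form a path. Hence, $1/J(c)\geq\E L(\ell m,m)/m$. Let $n\to\infty$, then $m\to\infty$, and use \eqref{EQ:rost}.
\end{proof}

\section{Optimality}\label{SEC:optimality}

We now take up the two questions of the Introduction for extended particles. We first ask whether a constant profile can be optimal among the profiles with its averages. We then ask how far from optimal it can be.

\subsection{Constant profiles are never optimal}

Lemma~\ref{LE:paths} shows what a green wave does. It rounds every waiting time down to a multiple of $T$, and charges $T$ for each particle. Rounding saves about $T/2$ per crossing, and a path contains $d+1$ crossings per particle. The savings exceed the charge as soon as $d\geq2$.

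\begin{theorem}\label{TH:wave}
For each constant profile $c$, with $c^*\equiv\max_ic_i$, and each $T>0$,
\[
\frac1{J(c^T)}\leq\frac1{J(c)}-\frac{d-1}2\,T+\frac{d+1}{12}\,c^*T^2 .
\]
In particular, if $n\geq2$ and $\ell\geq2$, then $c^T$ has a gain for every $c$ and every $T<2/c^*$.
\end{theorem}

\begin{proof}
Write $\xi_{i,k}=T\lfloor\xi_{i,k}/T\rfloor+U_{i,k}$. As the exponential law is memoryless, the array $U$ is independent of the array $\lfloor\xi/T\rfloor$. Using $z\coth z\leq1+z^2/3$ at $z=c_iT/2$,
\[
\E U_{i,k}=\frac1{c_i}-\frac T{e^{c_iT}-1}\geq\frac T2-\frac{c^*T^2}{12}\equiv u .
\]
The function $G_K$ is convex. By Jensen's inequality, conditional on $\lfloor\xi/T\rfloor$, flattening each $U_{i,k}$ to its mean can only lower the expectation of $G_K$. All paths contain the same number of crossings, so
\[
\E\,G_K(\xi)\geq\E\,G_K\big(T\lfloor\xi/T\rfloor\big)+\big(n+1+(d+1)(K-1)\big)u .
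\]
By Lemma~\ref{LE:paths}, $1/J(c)\geq1/J(c^T)-T+(d+1)u$, which is the stated inequality. It yields a gain whenever $c^*T<6(d-1)/(d+1)$, and this threshold is at least $2$ for $d\geq2$.
\end{proof}

Longer periods can do considerably better than Theorem~\ref{TH:wave} guarantees.

\begin{example}[Particles the size of a ribosome]\label{EX:ribosome}
Let $\ell=10$ and $c=(1,\dots,1)$. By Proposition~\ref{PR:uniform}, $J(c)$ tends to $(1+\sqrt{10})^{-2}<0.0578$ as $n\to\infty$. With $T=5$, the same proposition gives $J(c^T)>0.125$ for every $n\geq10$. On a long lattice, the green wave thus multiplies the current by more than $2.16$. \hfill$\circ$
\end{example}

\subsection{The largest gain}

A profile could be far more intricate than a green wave, and its averages could be far from uniform. Neither freedom improves the leading term of the gain.

\begin{theorem}\label{TH:size}
As $\ell\to\infty$,
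\[
\Gamma(\ell)=\frac\ell{\log\ell}\left(1+O\left(\frac{\log\log\ell}{\log\ell}\right)\right).
\]
The lower bound is attained by green waves on long uniform lattices.
\end{theorem}

\begin{proof}
Let $\Lambda\equiv\log\ell$, and take $\ell$ so large that $\Lambda>3\log\Lambda>0$.

\medskip\noindent
\textsc{Part I:} \textit{Lower bound.}
Apply Proposition~\ref{PR:uniform} with $T=\Lambda+2\log\Lambda$, so that $\ell e^{-T}=\Lambda^{-2}$. Letting $n\to\infty$,
\[
\Gamma(\ell)\geq\frac{(1+\sqrt\ell)^2\,(1-e^{-T})}{(\Lambda+2\log\Lambda)(1+1/\Lambda)^2}=\frac\ell\Lambda\left(1+O\left(\frac{\log\Lambda}\Lambda\right)\right).
\]

\medskip\noindent
\textsc{Part II:} \textit{Upper bound.}
Fix any $n$ and any profile $\lambda$. Let $z_i\equiv J(\lambda)/\bar\lambda_i$, which lies in $(0,1]$ by Lemma~\ref{LE:periodic}. Set
\[
\sigma\equiv1+\frac1\Lambda,\qquad\zeta\equiv\frac\sigma{\Lambda-3\log\Lambda}.
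\]
For each $a\in\{0,\dots,n-d\}$, Proposition~\ref{PR:flatten} gives $\sum_{i=a+1}^{a+d}e^{-\sigma/z_i}\leq\Lambda$. A term with $z_i>\zeta$ exceeds $\Lambda^3/\ell$, so there are at most $\ell/\Lambda^2$ such terms. As $d\leq\ell$,
\[
\sum_{i=a}^{a+d}z_i\leq B\equiv1+\ell\zeta+\frac\ell{\Lambda^2}=\frac\ell\Lambda\left(1+O\left(\frac{\log\Lambda}\Lambda\right)\right).
\]
In the notation of Proposition~\ref{PR:constant} for $c=\bar\lambda$, we have shown that $J(\lambda)W\leq B$. Also, $J(\lambda)w^*\leq1$. That proposition now yields
\[
\frac{J(\lambda)}{J(\bar\lambda)}\leq\Big(\sqrt B+\sqrt{1+\log(\ell+1)}\Big)^2=B+O(\sqrt\ell).
\]
The right-hand side depends on neither $n$ nor $\lambda$.
\end{proof}

\section{Particles of length one}\label{SEC:point}

If $d=1$, the term of order $T$ in Theorem~\ref{TH:wave} vanishes, and other arguments are needed. This happens when $n=1$, where the length plays no role, and when $\ell=1$. On short lattices, flattening gives an exact comparison. The case $n=1$ below is known \citep{MM26}, and we include it because it displays the method in its simplest form.

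\begin{theorem}\label{TH:two}
If $n=1$, or if $n=2$ and $\ell=1$, then $J(\lambda)\leq J(\bar\lambda)$ for every profile $\lambda$.
\end{theorem}

\begin{proof}
Write $J=J(\lambda)$. For a $T$-periodic function $f$, define its \textit{flow-weighted mean} as $\langle f\rangle\equiv\avg(j_1f)/J$.

\medskip\noindent
\textsc{Part I:} $n=1$.
Here $j_0=\lambda_0(1-x_1)$ and $j_1=\lambda_1x_1$. Since $(j_0-j_1)/(1-x_1)$ is the derivative of the periodic function $-\log(1-x_1)$, it averages to zero. Hence,
\[
\frac{\bar\lambda_0}J=\Big\langle\frac1{1-x_1}\Big\rangle\qquad\text{and}\qquad\frac{\bar\lambda_1}J=\Big\langle\frac1{x_1}\Big\rangle .
\]
By Jensen's inequality, $J/\bar\lambda_0+J/\bar\lambda_1\leq\langle1-x_1\rangle+\langle x_1\rangle=1$. Equality holds for the constant profile $\bar\lambda$, which proves the claim.

\medskip\noindent
\textsc{Part II:} $n=2$ \textit{and} $\ell=1$.
Let $p$ be the probability that only site $1$ is occupied, so that $j_1=\lambda_1p$. As before, $\bar\lambda_1/J=\langle1/p\rangle$, and Jensen's inequality gives $J/\bar\lambda_1\leq\langle p\rangle$.

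For a non-negative, $T$-periodic function $\rho$ with $\bar\rho>0$, let $z_\rho$ be the periodic solution of $z'=j_1-\rho z$. The probability that site $1$ is empty is $z_{\lambda_0}$, and the probability that site $2$ is occupied is $z_{\lambda_2}$. Both events hold with probability $z_{\lambda_0+\lambda_2}$, because that configuration is entered only through bond $1$ and is left through bond $0$ or bond $2$. Therefore,
\[
p=1-z_{\lambda_0}-z_{\lambda_2}+z_{\lambda_0+\lambda_2}.
\]
Define the \textit{excess} $\mathcal E(\rho)\equiv\langle z_\rho\rangle-J/\bar\rho$. By Lemma~\ref{LE:excess} in the Appendix, $\mathcal E(\lambda_0+\lambda_2)\leq\mathcal E(\lambda_0)+\mathcal E(\lambda_2)$. Thus,
\[
\frac J{\bar\lambda_1}\leq\langle p\rangle\leq1-J\left(\frac1{\bar\lambda_0}+\frac1{\bar\lambda_2}-\frac1{\bar\lambda_0+\bar\lambda_2}\right).
\]
For the constant profile $\bar\lambda$, the function $p$ is constant and the three excesses vanish, so both inequalities are equalities. Hence, $J\leq J(\bar\lambda)$.
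\end{proof}

With a third site, the comparison fails. The profile below has two slow bonds, separated by a fast one, and shifts a fixed total rate back and forth between them.

\begin{theorem}\label{TH:three}
Let $\ell=1$, $n\geq3$, and $\delta\in[0,1]$. Let
\[
\lambda_{n-2}(t)=\varepsilon(1+\delta\cos2t),\qquad\lambda_n(t)=\varepsilon(1-\delta\cos2t),
\]
and let all other rates equal $1$. Then, as $\varepsilon\to0$,
\[
J(\lambda)=\frac23\,\varepsilon-\frac12\,\varepsilon^2+\frac{\delta^2}{360}\,\varepsilon^2+O(\varepsilon^3).
\]
In particular, for each $\delta>0$, the profile has a gain when $\varepsilon$ is small enough.
\end{theorem}

\begin{proof}
Write $\alpha\equiv\lambda_{n-2}$ and $\beta\equiv\lambda_n$. Error terms are uniform in $t$ and $\delta$. We record the occupation of sites $n-2,n-1,n$ as a string of three symbols, with $*$ for an unrestricted site. Let $Q$ be the number of particles on the last two sites, and define
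\[
\pi_k\equiv\Prob(Q=k),\quad M\equiv\E Q,\quad f\equiv\Prob(*10),\quad g\equiv\Prob(010),\quad h\equiv\Prob(001),\quad r\equiv\Prob(000).
\]
By Lemma~\ref{LE:rare} in the Appendix, $f$ and $\Prob(0{*}{*})$ are $O(\varepsilon)$. Moreover, the probability that sites $1,\dots,n-2$ contain two or more vacancies is $O(\varepsilon^2)$.

\medskip\noindent
\textsc{Part I:} \textit{An identity for the current.}
The transitions of $Q$ from $0$ to $1$ and from $1$ to $0$ have the same average flow. So do those between $1$ and $2$. Denoting these averages by $F_1$ and $F_2$,
\begin{equation}\label{EQ:levels}
F_1=\avg\big[\alpha(\pi_0-r)\big]=\avg\big[\beta(\pi_1-f)\big],\qquad F_2=\avg\big[\alpha(\pi_1-f-h)\big]=\avg\big[\beta\pi_2\big].
\end{equation}
We have $J(\lambda)=F_1+F_2$. Add the four expressions in \eqref{EQ:levels} with weights $2,1,1,2$. As $2\pi_0+\pi_1=2-M$, $\pi_1+2\pi_2=M$, and $\alpha+\beta=2\varepsilon$,
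\begin{equation}\label{EQ:identity}
3J(\lambda)=2\varepsilon+\avg[(\beta-\alpha)M]-2\varepsilon\bar f-\avg[\alpha h]-2\avg[\alpha r].
\end{equation}

\medskip\noindent
\textsc{Part II:} \textit{Terms that are unaffected by $\delta$ to second order.}
Only the slow bonds change $Q$, so each $\pi_k$ varies by $O(\varepsilon)$ over a period. Then \eqref{EQ:levels} implies that $\pi_k=1/3+O(\varepsilon)$ for $k=0,1,2$. Consequently,
\[
M'=\alpha\Prob(10*)-\beta\Prob({*}{*}1)=\tfrac23(\alpha-\beta)+O(\varepsilon^2).
\]
Since $\avg(\beta-\alpha)=0$ and $M-\bar M=O(\varepsilon)$,
\[
\avg[(\beta-\alpha)M]=-\tfrac32\avg[M'(M-\bar M)]+O(\varepsilon^3)=O(\varepsilon^3).
\]
Next, $f'=\alpha(\pi_0-r)+\beta\pi_2-f$. Averaging gives $\bar f=2\varepsilon/3+O(\varepsilon^2)$.

\medskip\noindent
\textsc{Part III:} \textit{The remaining terms.}
A vacancy at site $n-2$ is filled at rate $1$, except on an event of probability $O(\varepsilon^2)$. The string $010$ is entered from $100$ through bond $n-2$ and from $011$ through bond $n$. The string $001$ is entered only from $010$, through bond $n-1$. The string $000$ is entered only from $001$, through bond $n$. Hence,
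\[
g'=\frac\alpha3-2g+O(\varepsilon^2),\qquad h'=g-h+O(\varepsilon^2),\qquad r'=-r+O(\varepsilon^2).
\]
These linear equations are stable, so their periodic solutions satisfy $r=O(\varepsilon^2)$ and
\[
h=\frac\varepsilon3\left(\frac12+\delta\operatorname{Re}\frac{e^{2\mathrm it}}{(1+2\mathrm i)(2+2\mathrm i)}\right)+O(\varepsilon^2)=\frac\varepsilon3\left(\frac12+\delta\,\frac{3\sin2t-\cos2t}{20}\right)+O(\varepsilon^2).
\]
Thus, $\avg[\alpha h]=\varepsilon^2/6-\delta^2\varepsilon^2/120+O(\varepsilon^3)$. Substituting in \eqref{EQ:identity},
\[
3J(\lambda)=2\varepsilon-\frac43\varepsilon^2-\frac16\varepsilon^2+\frac{\delta^2}{120}\varepsilon^2+O(\varepsilon^3),
\]
which is the stated expansion. The flattening of $\lambda$ is the case $\delta=0$.
\end{proof}

The proof locates the source of the gain. After a particle crosses bond $n-2$, the string $001$ describes the moments when it has moved on but its successor has not yet arrived. Rings of bond $n-2$ are wasted at those moments. The string appears only after a delay, and at the chosen frequency it is therefore most likely while that bond is running below its average rate.

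\section{Conclusions}\label{SEC:conclusions}

Theorems~\ref{TH:wave}, \ref{TH:two}, and~\ref{TH:three} together classify the lattices on which periodic rates can raise the current of the TASEP. This is impossible if $n=1$ or $(n,\ell)=(2,1)$, and possible otherwise. For extended particles on two or more sites, every constant profile can be improved. By Theorem~\ref{TH:size}, simple green waves achieve the largest gain factor up to lower-order terms.

The absence of a gain in the ribosome flow model is thus not a general property of single-file transport. Our gains do require rates that vary on the time scale of individual hops, and we make no claim that cells exploit them.

Two finer questions remain open. We have not determined $\Gamma(\ell)$ exactly for any fixed $\ell$. Also, for $\ell=1$ our example has unequal average rates, and we do not know whether a gain is possible when all averages are equal and $n\geq3$.

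\section{Appendix}

We first prove the facts about the periodic law stated in Section~\ref{SEC:model}.

\begin{proof}[Proof of Lemma~\ref{LE:periodic}]
During one period, there is positive probability that no clock rings. For each $i$, there is also positive probability that clock $i$ rings exactly once and no other clock rings. Every configuration can be emptied, and can be built from the empty one, by allowed moves. Hence, the finite chain observed at multiples of $T$ is irreducible and aperiodic. Its invariant law generates the unique periodic law. Positivity at intermediate times follows because the clocks may stay silent.

Averaging $x_i'=j_{i-1}-j_i$ shows that all flows have the same average. This average is positive by the preceding paragraph, and is at most $\bar\lambda_i$ because $j_i\leq\lambda_i$. The almost sure limit is the ergodic theorem for the chain that records the configuration at the end of each period and the number of exits during it. Finally, the one-period transition matrix and the expected number of exits from each configuration solve linear differential equations, and so depend continuously on $\lambda\in L^1$. The invariant law of an irreducible matrix depends continuously on that matrix.
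\end{proof}

The next lemma uses the notation of the proof of Theorem~\ref{TH:two}. The flow $j_1$ is held fixed throughout.

\begin{lemma}\label{LE:excess}
If $\rho_1$ and $\rho_2$ are non-negative, bounded, and $T$-periodic with positive averages, then $\mathcal E(\rho_1+\rho_2)\leq\mathcal E(\rho_1)+\mathcal E(\rho_2)$.
\end{lemma}

\begin{proof}
We have
\[
z_\rho(t)=\int_{-\infty}^tj_1(s)\exp\left(-\int_s^t\rho\right)ds .
\]
Hence, $\mathcal E$ is convex on each set of functions with a common average. By dominated convergence, we may also assume that $\rho_1$ and $\rho_2$ are bounded away from zero.

We claim that $\mathcal E(\kappa\rho)\leq\kappa\,\mathcal E(\rho)$ for each such $\rho$ and each $\kappa\geq1$. Use $\tau=\int_0^t\rho$ as the time variable, so that the period becomes $P=\bar\rho\,T$. Expand $v\equiv j_1/\rho$ as $\sum_mv_me^{\mathrm i\omega_m\tau}$, with $\omega_m=2\pi m/P$. Then $v_0=J/\bar\rho$. As $z_{\kappa\rho}$ solves $dz/d\tau=v-\kappa z$, its Fourier coefficients are $v_m/(\kappa+\mathrm i\omega_m)$. By Parseval's identity,
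\[
\langle z_{\kappa\rho}\rangle=\frac1{Pv_0}\int_0^Pv\,z_{\kappa\rho}\,d\tau=\frac J{\kappa\bar\rho}+\frac1{v_0}\sum_{m\neq0}\frac{\kappa\,|v_m|^2}{\kappa^2+\omega_m^2}.
\]
The last term is $\mathcal E(\kappa\rho)$, and the claim follows from $\kappa^2+\omega_m^2\geq1+\omega_m^2$.

Now let $\theta\equiv\bar\rho_1/(\bar\rho_1+\bar\rho_2)$. The functions $\rho_1/\theta$ and $\rho_2/(1-\theta)$ have the same average. By convexity and the claim,
\[
\mathcal E(\rho_1+\rho_2)\leq\theta\,\mathcal E\Big(\frac{\rho_1}\theta\Big)+(1-\theta)\,\mathcal E\Big(\frac{\rho_2}{1-\theta}\Big)\leq\mathcal E(\rho_1)+\mathcal E(\rho_2).\qedhere
\]
\end{proof}

The last lemma supplies the estimates used in Theorem~\ref{TH:three}.

\begin{lemma}\label{LE:rare}
For the profile of Theorem~\ref{TH:three}, let $N$ be the number of vacancies among sites $1,\dots,n-2$. Then, uniformly in $t$ and $\delta$,
\[
\Prob(*10)=O(\varepsilon),\qquad\Prob(N\geq1)=O(\varepsilon),\qquad\Prob(N\geq2)=O(\varepsilon^2).
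\]
\end{lemma}

\begin{proof}
The string $*10$ is entered only through the slow bonds and is left at rate $1$. Its probability $f$ therefore satisfies $f'\leq2\varepsilon-f$. Evaluating at a maximum of the periodic function $f$ gives $f\leq2\varepsilon$.

Let $V\leq n^2$ be the sum of the positions of the vacancies among sites $1,\dots,n-2$. For $m=1,2$, let $V_m\equiv V\,\mathbf 1\{N\geq m\}$. If $N\geq m$, the unit-rate bond leading into the leftmost vacancy is enabled, and crossing it lowers $V_m$ by at least $1$. Only bond $n-2$ can raise $V_m$. It does so by at most $n^2$, at rate at most $2\varepsilon$, and only if $N\geq m-1$. Hence,
\[
\frac d{dt}\E V_m\leq-\frac{\E V_m}{n^2}+2\varepsilon n^2\,\Prob(N\geq m-1).
\]
Evaluating at a maximum of $\E V_m$,
\[
\max_t\Prob(N\geq m)\leq\max_t\E V_m\leq2\varepsilon n^4\max_t\Prob(N\geq m-1).
\]
Apply this with $m=1$ and then with $m=2$.
\end{proof}

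\begin{thebibliography}{99}

\bibitem[Gr\"une et~al.(2025)]{GPKM25}
Gr\"une, L., K. Pioch, T. Kriecherbauer, and M. Margaliot (2025): ``Random attraction in TASEP with time-varying hopping rates,'' arXiv:2501.16777.

\bibitem[Gudmundsson et~al.(2023)]{GHMO23}
Gudmundsson, J., J.~L. Hougaard, J.~D. Moreno-Ternero, and L.~P. {\O}sterdal (2023): ``Successive incentives,'' arXiv preprint.

\bibitem[Heyman(1982)]{Heyman82}
Heyman, D.~P. (1982): ``On Ross's conjectures about queues with non-stationary Poisson arrivals,'' \textit{Journal of Applied Probability}, 19, 245--249.

\bibitem[Johansson(2000)]{Johansson00}
Johansson, K. (2000): ``Shape fluctuations and random matrices,'' \textit{Communications in Mathematical Physics}, 209, 437--476.

\bibitem[Katz et~al.(2024)]{KKGM24}
Katz, R., T. Kriecherbauer, L. Gr\"une, and M. Margaliot (2024): ``On the gain of entrainment in a class of weakly contractive bilinear control systems,'' \textit{SIAM Journal on Control and Optimization}, 62; arXiv:2307.03568.

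\bibitem[Lakatos and Chou(2003)]{LC03}
Lakatos, G. and T. Chou (2003): ``Totally asymmetric exclusion processes with particles of arbitrary size,'' \textit{Journal of Physics A}, 36, 2027--2041.

\bibitem[MacDonald et~al.(1968)]{MGP68}
MacDonald, C.~T., J.~H. Gibbs, and A.~C. Pipkin (1968): ``Kinetics of biopolymerization on nucleic acid templates,'' \textit{Biopolymers}, 6, 1--25.

\bibitem[Marathe et~al.(2008)]{MJD08}
Marathe, R., K. Jain, and A. Dhar (2008): ``Particle current in a symmetric exclusion process with time-dependent hopping rates,'' arXiv:0809.2468.

\bibitem[Margaliot et~al.(2018)]{MGK18}
Margaliot, M., L. Gr\"une, and T. Kriecherbauer (2018): ``Entrainment in the master equation,'' \textit{Royal Society Open Science}, 5, 172157.

\bibitem[Margaliot et~al.(2014)]{MST14}
Margaliot, M., E.~D. Sontag, and T. Tuller (2014): ``Entrainment to periodic initiation and transition rates in a computational model for gene translation,'' \textit{PLoS ONE}, 9, e96039.

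\bibitem[Massas and Margaliot(2026)]{MM26}
Massas, R. and M. Margaliot (2026): ``On the cost of entrainment in protein translation,'' arXiv:2607.25435.

\bibitem[Ofir et~al.(2023)]{OKGM23}
Ofir, R., T. Kriecherbauer, L. Gr\"une, and M. Margaliot (2023): ``On the gain of entrainment in the $n$-dimensional ribosome flow model,'' \textit{Journal of the Royal Society Interface}, 20, 20220763.

\bibitem[Rajewsky et~al.(1998)]{RSSS98}
Rajewsky, N., L. Santen, A. Schadschneider, and M. Schreckenberg (1998): ``The asymmetric exclusion process: Comparison of update procedures,'' \textit{Journal of Statistical Physics}, 92, 151--194.

\bibitem[Rolski(1981)]{Rolski81}
Rolski, T. (1981): ``Queues with non-stationary input stream: Ross's conjecture,'' \textit{Advances in Applied Probability}, 13, 603--618.

\bibitem[Ross(1978)]{Ross78}
Ross, S.~M. (1978): ``Average delay in queues with non-stationary Poisson arrivals,'' \textit{Journal of Applied Probability}, 15, 602--609.

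\bibitem[Rost(1981)]{Rost81}
Rost, H. (1981): ``Non-equilibrium behaviour of a many particle process: Density profile and local equilibria,'' \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 58, 41--53.

\bibitem[Shaw et~al.(2003)]{SZL03}
Shaw, L.~B., R.~K.~P. Zia, and K.~H. Lee (2003): ``Totally asymmetric exclusion process with extended objects: A model for protein synthesis,'' \textit{Physical Review E}, 68, 021910.

\bibitem[Zhou(2026)]{Zhou26}
Zhou, H. (2026): ``Gain of entrainment in ribosome flow models with nonlinear steric hindrance,'' arXiv:2610.10602.

\end{thebibliography}

\end{document}
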